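\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
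\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\lpe}{{}^{\perp_1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\wide}{wide}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Torsion pairs for hereditary derived categories and higher cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all torsion pairs in the bounded derived category of a finite-dimensional hereditary algebra or of a weighted projective curve, with no restriction on the representation type. For algebras, they correspond to decorated zigzag walks in the poset of non-crossing partitions. The increasing walks give the t-structures, the decreasing walks the co-t-structures, and the constant walks the recollements. We deduce a classification of the torsion pairs in the $m$-cluster category of every acyclic quiver, for every $m\geq 1$, and we determine the quivers whose derived categories have a lattice of torsion pairs.
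\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Iyama and Yoshino introduced in \cite{IY} the torsion pairs of a triangulated category. This notion contains t-structures, co-t-structures, recollements, and cluster-tilting subcategories as special cases. A general torsion class is not closed under the shift in either direction, and the associated triangles are not functorial. For this reason, most classifications of torsion pairs rely on a geometric model or on a Calabi--Yau property.

Geometric models were used by Ng in type $A_\infty$ \cite{N}, by Holm, J\o rgensen, and Rubey for the cluster categories of types $A$ and $D$ \cite{HJR1,HJR2}, and by Gratz, Holm, and J\o rgensen for the discrete cluster categories \cite{GHJ}. Zhou and Zhu treated in \cite{ZZ} the 2-Calabi--Yau categories with a cluster-tilting object. As a step beyond the 2-Calabi--Yau setting, Franchini classified in \cite{F} the torsion pairs in the completed discrete cluster categories. Extending work of Gratz and Zvonareva \cite{GZ}, she found that the t-structures and the co-t-structures there are described by two kinds of decorated non-crossing partitions.

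Let $\Lambda$ be a finite-dimensional hereditary algebra. In general $\D^b(\modd\Lambda)$ is not Calabi--Yau and has no arc model. Its t-structures were classified by Stanley and van Roosmalen in \cite{SvR}, after work of Keller and Vossieck \cite{KV} in Dynkin type. For co-t-structures we mention the relation between silting objects and non-crossing partitions found by Buan, Reiten, and Thomas in \cite{BRT}, and the classification for the Kronecker algebra in \cite{JP}. To our knowledge, no classification of arbitrary torsion pairs for general $\Lambda$ has appeared. We give one here. It shows that decorated non-crossing partitions describe all the torsion pairs, and not only the two special kinds.

The first step holds in complete generality. Given two torsion classes of an abelian category, we define a \emph{bridge} between them, which is a relative version of a complete cotorsion pair, see Definition \ref{def bridge}.

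\begin{introtheorem}[Theorem \ref{thm paths}]
Let $\cH$ be any hereditary abelian category. The torsion pairs in $\D^b(\cH)$ are in bijection with the bi-infinite paths in the directed graph whose vertices are the torsion classes of $\cH$ and whose arrows are the bridges.
\end{introtheorem}

We then determine all the bridges when $\cH=\modd\Lambda$, or when $\cH$ is the opposite of the category of coherent sheaves on a weighted projective curve. By \cite{H}, this covers the derived categories of all piecewise hereditary algebras over an algebraically closed field. A wide subcategory of $\cH$ is called \emph{admissible} if it generates a functorially finite thick subcategory of $\D^b(\cH)$. For $\cH=\modd\Lambda$, the admissible subcategories form the poset of non-crossing partitions of the Weyl group of $\Lambda$, see \cite{IT,IS,HK}. The following is our main result.

\begin{introtheorem}[Theorem \ref{thm walks}]\label{intro walks}
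Let $\cH$ be one of these categories. The torsion pairs in $\D^b(\cH)$ are in bijection with the walks of admissible subcategories
\[
\cdots\supseteq\B_{n-1}\subseteq\cL_n\supseteq\B_n\subseteq\cL_{n+1}\supseteq\cdots
\]
in which each ascent is decorated by a tilting torsion class $\cS_n$ of $\cL_n\cap\lp\B_{n-1}$, and each descent by a basic tilting object $R_n$ of $\cL_n\cap\B_n^\perp$, subject to two conditions: $R_n$ lies in the torsion class $\T_n$ generated by $\B_{n-1}$ and $\cS_n$, and $\Hom(\cS_{n+1},R_n)=0$. The corresponding torsion class is
\[
\{X\in\D^b(\cH)\mid H^{-n}X\in\T_n\cap\cL_n\text{ and }\Ext^1(H^{-n}X,R_n)=0\text{ for all }n\in\Z\}.
\]
\end{introtheorem}

Torsion classes of abelian categories must appear in any such classification, since each of them gives a t-structure by \cite{HRS}. The special kinds of torsion pairs are recognised by the shape of the walk.

\begin{introtheorem}[Corollary \ref{cor shapes}]
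A torsion pair is a t-structure, a co-t-structure, or comes from a recollement, if and only if its walk is respectively increasing, decreasing, or constant.
\end{introtheorem}

For increasing walks and $\cH=\modd\Lambda$, Theorem \ref{intro walks} is the classification of \cite{SvR}, and our decoration of the ascents is taken from there. The new ingredients are the reduction to paths and the classification of the bridges, which produces the descents.

The $m$-cluster category of $\Lambda$ is the orbit category $\D^b(\modd\Lambda)/\tau^{-1}\Sigma^m$, see \cite{BMRRT,K,T}. Its torsion pairs are covered by \cite{ZZ} when $m=1$. For larger $m$ they were studied in types $A$ and $D$ by means of Ptolemy diagrams, see \cite{CZ,C}. We classify them for all $\Lambda$ and all $m$.

\begin{introtheorem}[Theorem \ref{thm cluster}, Corollary \ref{cor cluster sheaves}]
The torsion pairs in the $m$-cluster category of $\Lambda$ are in bijection with the paths of $m$ bridges whose endpoints satisfy an explicit closing condition. For a weighted projective line, they are in bijection with the decorated walks which are $m$-periodic up to $\tau$.
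\end{introtheorem}

The papers \cite{GZ} and \cite{F} also establish lattice structures. Combining our description with a theorem of Iyama, Reiten, Thomas, and Todorov \cite{IRTT}, we obtain the following.

\begin{introtheorem}[Theorem \ref{thm lattice}]
Let $Q$ be a finite connected acyclic quiver and $\K$ be an algebraically closed field. The torsion pairs in $\D^b(\modd\K Q)$ form a lattice if and only if $Q$ is Dynkin or has two vertices. The same holds for the co-t-structures.
\end{introtheorem}

\section{Background}

All subcategories are full and closed under isomorphisms, finite direct sums, and direct summands. We write $\add\cC$ for the smallest subcategory containing a class of objects $\cC$.

\subsection{Torsion pairs}

Let $\D$ be a triangulated category with shift $\Sigma$. For classes of objects $\X$ and $\Y$, the class $\X*\Y$ consists of the middle terms of the triangles $X\to M\to Y\to\Sigma X$ with $X\in\X$ and $Y\in\Y$. This operation is associative. A pair of subcategories $(\X,\Y)$ is a \emph{torsion pair} if $\Hom(\X,\Y)=0$ and $\D=\X*\Y$. It is determined by its \emph{torsion class} $\X$. It is a \emph{t-structure} if $\Sigma\X\subseteq\X$, and a \emph{co-t-structure} if $\Sigma^{-1}\X\subseteq\X$.

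A morphism $X\to M$ with $X\in\X$ is an \emph{$\X$-precover} if all morphisms from $\X$ to $M$ factor through it, and $\X$ is \emph{precovering} if every object has an $\X$-precover. \emph{Preenvelopes} are defined dually, and \emph{functorially finite} means precovering and preenveloping.

\begin{proposition}[{\cite[Proposition 2.3]{IY}}]\label{prop IY}
A subcategory of a $\Hom$-finite Krull--Schmidt triangulated category is a torsion class if and only if it is extension-closed and precovering.
\end{proposition}

A \emph{torsion class} of an abelian category is a subcategory $\T$, closed under extensions and quotients, such that each object $M$ has a largest subobject $tM$ in $\T$. The corresponding \emph{torsion-free class} is $\F=\{M\mid\Hom(\T,M)=0\}$. We write $\F'$ and $\F_n$ for the torsion-free classes of $\T'$ and $\T_n$. A torsion class is \emph{tilting} if every object embeds into one of its objects.

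\subsection{Hereditary categories}

From now on $\cH$ is a hereditary abelian category and $\D=\D^b(\cH)$. Every object of $\D$ is the direct sum of its shifted cohomologies. Thus a subcategory $\X\subseteq\D$ is the same thing as the sequence of subcategories
\[
\X_n=\{M\in\cH\mid\Sigma^nM\in\X\},\qquad n\in\Z,
\]
and $\Hom(\X,\Y)=0$ if and only if $\Hom(\X_n,\Y_n)=0=\Ext^1(\X_n,\Y_{n+1})$ for all $n$.

For $\cC\subseteq\cH$, we denote by $\Fac\cC$ and $\Sub\cC$ the subcategories of quotients and of subobjects of objects of $\add\cC$. A subcategory is \emph{wide} if it is closed under kernels, cokernels, and extensions, and $\wide\cC$ is the smallest wide subcategory containing $\cC$. We set
\[
\cC^{\perp_1}=\{M\in\cH\mid\Ext^1(\cC,M)=0\},\qquad
\cC^{\perp}=\{M\in\cC^{\perp_1}\mid\Hom(\cC,M)=0\},
\]
and we define $\lpe\cC$ and $\lp\cC$ dually. Since $\Ext^2$ vanishes, $\cC^{\perp_1}$ is closed under quotients, $\lpe\cC$ is closed under subobjects, and $\cC^\perp$ and $\lp\cC$ are wide. We use these facts without comment. The next lemma is also well known, see for instance \cite{IRTT}.

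\begin{lemma}\label{lem Fac}
If $\cC\subseteq\cH$ is an extension-closed subcategory, then so are $\Fac\cC$ and $\Sub\cC$.
\end{lemma}
\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact, and take epimorphisms $C'\to M'$ and $C''\to M''$ with $C',C''\in\cC$. The pullback of the sequence to $C''$ lifts along the surjection $\Ext^1(C'',C')\to\Ext^1(C'',M')$. The middle term of the lift lies in $\cC$ and maps onto $M$. The other statement is dual.
\end{proof}

\begin{lemma}\label{lem precovering}
Let $\cH=\modd\Lambda$ for a finite-dimensional hereditary algebra $\Lambda$. Then $\X\subseteq\D$ is precovering, or preenveloping, if and only if each $\X_n\subseteq\cH$ is.
\end{lemma}
\begin{proof}
The morphisms from $\X$ to $\Sigma^nM$ are given by $\Hom(\X_n,M)$ and $\Ext^1(\X_{n-1},M)$. If $M\subseteq I$ with $I$ injective, then $\Ext^1(-,M)$ is a quotient of $\Hom(-,I/M)$. This gives the statement for precovers, and the other one is dual.
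\end{proof}

\subsection{Admissible subcategories and non-crossing partitions}

For a wide subcategory $\A\subseteq\cH$, the complexes with cohomology in $\A$ form a thick subcategory $\D_\A$ of $\D$. We call $\A$ \emph{admissible} if the inclusion $\D_\A\to\D$ has a left and a right adjoint. Let $\rho_\A$ be the right adjoint and $\rho_\A^i=H^i\rho_\A$. For $M\in\cH$, the cone of $\rho_\A M\to M$ has its cohomology in $\A^\perp$. Since $\A\cap\A^\perp=0$, the long exact cohomology sequence shows that $\rho^i_\A M=0$ for $i\neq0,1$, and gives an exact sequence
\begin{equation}\label{eq five}
0\longrightarrow Y\longrightarrow\rho^0_\A M\longrightarrow M\longrightarrow Y'\longrightarrow\rho^1_\A M\longrightarrow0\qquad\text{with }Y,Y'\in\A^\perp.
\end{equation}
This is the five-term sequence of \cite{KS}. The morphism $\rho_\A^0M\to M$ is an $\A$-precover.

An object or a subcategory is \emph{rigid} if $\Ext^1$ vanishes on it. A \emph{tilting object} of a wide subcategory $\A$ is a rigid object $R$ with $\wide R=\A$.

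\begin{setup}\label{setup}
The hereditary category $\cH$ is linear over a field $\K$, its $\Hom$ and $\Ext^1$ spaces are finite dimensional, $\D$ has a Serre functor, and the following conditions hold.
\begin{enumerate}
\item[(H1)] Every rigid subcategory of $\cH$ is of the form $\add R$ for an object $R$.
\item[(H2)] For every torsion class $\T$ of $\cH$, the subcategory $\Sub\T$ is admissible.
\end{enumerate}
\end{setup}

Note that $\Sub\T$ is a Serre subcategory by Lemma \ref{lem Fac}. In Setup \ref{setup} we have the following standard facts. The first holds because the indecomposable summands of a basic rigid object can be ordered into an exceptional sequence, see \cite[Section 4]{HR} and \cite{B}. The second uses the Serre functor, see \cite[Section 3]{BK}.
\begin{enumerate}
\item[(A1)] If $R$ is rigid, then $\wide R$ is admissible.
\item[(A2)] If $\cL$ is admissible, then $\A\mapsto\cL\cap\lp\A$ and $\A\mapsto\cL\cap\A^\perp$ are mutually inverse permutations of the admissible subcategories contained in $\cL$.
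\end{enumerate}
In particular, if $\B\subseteq\cL$ are admissible, then a rigid object $R\in\cL$ is a tilting object of $\cL\cap\B^\perp$ if and only if $\B=\cL\cap\lp R$.

\begin{proposition}\label{prop examples}
Setup \ref{setup} holds for $\cH=\modd\Lambda$, where $\Lambda$ is a finite-dimensional hereditary algebra, and for $\cH=(\coh\bX)^{\mathrm{op}}$, where $\bX$ is a weighted projective curve over an algebraically closed field.
\end{proposition}
\begin{proof}
Finite dimensionality and Serre duality are classical. The terms of an exceptional sequence are linearly independent in the numerical Grothendieck group, which has finite rank, so (H1) holds. A Serre subcategory of $\modd\Lambda$ is the wide closure of a rigid module $\Lambda/\Lambda e\Lambda$, with $e$ an idempotent, so (H2) follows from (A1).

For sheaves, we have to show that the Serre subcategory $\Fac\F$ is admissible for each torsion pair $(\T,\F)$ of $\coh\bX$. If $\F$ has an object of positive rank, then $\Fac\F$ contains a line bundle. Hence it contains all simple sheaves, then all line bundles, and so it equals $\coh\bX$.

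Otherwise the indecomposables of $\F$ are uniserial sheaves of finite length. Choose a vector bundle $G$ having every simple sheaf as a quotient. Since $\Ext^1(G,-)$ vanishes on sheaves of finite length, every indecomposable of $\F$ is a quotient of $G$, and hence of $G/tG\in\F$. Thus $\Fac\F=\Fac(G/tG)$ has finitely many simple objects, and its uniserial objects have bounded length. In particular it contains no whole tube, so it is the module category of a finite product of path algebras of type $A$. It is the wide closure of its projective generator, and (A1) applies.
\end{proof}

Passing to the opposite category does no harm, because $(\X,\Y)$ is a torsion pair in $\D$ exactly when $(\Y,\X)$ is one in $\D^{\mathrm{op}}$.

Let $W$ be the Weyl group of $\Lambda$ and $c$ be its Coxeter element. The \emph{non-crossing partitions} are the elements of the interval $[1,c]$ in the absolute order on $W$. By \cite{HK}, which extends \cite{IT,IS}, this poset is isomorphic to the poset of admissible subcategories of $\modd\Lambda$. The permutations in (A2) correspond to relative Kreweras complements.

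\begin{lemma}\label{lem rigid}
In Setup \ref{setup}, let $R$ be rigid and $M\in\cH$.
\begin{enumerate}
\item There are exact sequences $0\to R'\to\widetilde M\to M\to0$ and $0\to M\to\widehat M\to R''\to0$ with $R',R''\in\add R$, $\widetilde M\in\lpe R$, and $\widehat M\in R^{\perp_1}$.
\item If $M\in\lpe R$ and $g\colon M\to R_1$ is an $\add R$-preenvelope, then $\ker g\in\lp R$.
\item We have $\wide R\cap\lpe R\cap R^{\perp_1}=\add R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take universal extensions. In (2), $\ker g$ and $\im g$ are subobjects of objects of $\lpe R$, so they lie in $\lpe R$. Hence $\Hom(M,R)\to\Hom(\ker g,R)$ is surjective. It is also zero, as $g$ is a preenvelope.

For (3), note that $\wide R\cap\lp R=0$. So, by (2), the preenvelope of any $M\in\wide R\cap\lpe R$ is a monomorphism. Its cokernel $C$ lies again in $\wide R\cap\lpe R$, and therefore $C\in\Sub R$. If also $M\in R^{\perp_1}$, then $\Ext^1(C,M)=0$ and the preenvelope splits.
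\end{proof}

\section{Torsion pairs and paths}

In this section $\cH$ is an arbitrary hereditary abelian category.

\begin{definition}\label{def bridge}
Let $\T$ and $\T'$ be torsion classes of $\cH$. A \emph{bridge} from $\T$ to $\T'$ is a pair of subcategories $\cU\subseteq\T$ and $\V\subseteq\F'$ satisfying the following conditions.
\begin{enumerate}
\item[(B1)] $\Ext^1(\cU,\V)=0$.
\item[(B2)] Each $M\in\T$ has an exact sequence $0\to V\to U\to M\to0$ with $U\in\cU$ and $V\in\V$.
\item[(B3)] Each $N\in\F'$ has an exact sequence $0\to N\to V\to U\to0$ with $U\in\cU$ and $V\in\V$.
\end{enumerate}
A \emph{path} is a sequence of torsion classes $\T_n$, indexed by an interval of $\Z$, together with a bridge $(\cU_n,\V_n)$ from $\T_n$ to $\T_{n+1}$ for each two consecutive indices.
\end{definition}

If $M\in\T\cap\lpe\V$, then the sequence in (B2) splits, and dually for (B3). Hence every bridge satisfies
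\begin{equation}\label{eq bridge}
\T=\Fac\cU,\qquad\F'=\Sub\V,\qquad\cU=\T\cap\lpe\V=\T\cap\Sub\cU,\qquad\V=\F'\cap\cU^{\perp_1}.
\end{equation}
In particular $\cU$ and $\V$ are extension-closed, and a bridge from $\T$ to $\T'$ is determined by $\cU$. Applying (B2) to $tM$ shows that $\cU$ is precovering in $\cH$.

\begin{example}
The only bridge from $0$ to $\T'$ is $(0,\F')$, and the only bridge from $\T$ to $\cH$ is $(\T,0)$. The bridges from $\cH$ to $0$ are the complete cotorsion pairs of $\cH$.
\end{example}

\begin{theorem}\label{thm paths}
The following is a bijection.
\begin{align*}
\{\text{Torsion pairs in }\D\}&\longrightarrow\{\text{Paths indexed by }\Z\}\\
(\X,\Y)&\longmapsto\big(\T_n=\Fac\X_n,\ (\cU_n,\V_n)=(\X_n,\Y_{n+1})\big)_{n\in\Z}
\end{align*}
\end{theorem}
\begin{proof}
\emph{Step 1.} The map is well defined and injective.

Let $M\in\cH$, and take a triangle $X\to\Sigma^nM\to Y\to\Sigma X$ with $X\in\X$ and $Y\in\Y$. Its cohomology gives an exact sequence
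\[
0\longrightarrow V\longrightarrow U\overset{f}{\longrightarrow}M\overset{g}{\longrightarrow}V'\longrightarrow U'\longrightarrow0
\]
with $U\in\X_n$, $V\in\Y_{n+1}$, $U'\in\X_{n-1}$, and $V'\in\Y_n$. Since $\Hom(\X_n,\Y_n)=0$, it follows that $\T_n=\Fac\X_n$ is a torsion class with $\F_n=\Sub\Y_n$. If $M\in\T_n$ then $g=0$, which gives (B2) at $n$. If $M\in\F_n$ then $f=0$, which gives (B3) at $n-1$. Condition (B1) follows from $\Hom(\X,\Y)=0$. The map is injective because the $\X_n$ determine $\X$.

\emph{Step 2.} The map is surjective.

Given a path, define $\X$ and $\Y$ by $\X_n=\cU_n$ and $\Y_{n+1}=\V_n$. We have $\X_n\subseteq\T_n$ and $\Y_n\subseteq\F_n$, so (B1) gives $\Hom(\X,\Y)=0$. It remains to show that $\Sigma^nM\in\X*\Y$ for $M\in\cH$, and after reindexing we can assume that $n=0$. Let $tM$ be the torsion subobject for $\T_0$. By (B2) and (B3),
\[
tM\in\cU_0*\Sigma\V_0\quad\text{and}\quad M/tM\in\Sigma^{-1}\cU_{-1}*\V_{-1}.
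\]
Since $\Hom(\Sigma^{-1}\cU_{-1},\Sigma^2\V_0)=\Ext^3(\cU_{-1},\V_0)=0$, every triangle defining an object of $\Sigma\V_0*\Sigma^{-1}\cU_{-1}$ splits. We can therefore exchange these two factors, and we obtain
\[
M\in(\cU_0*\Sigma^{-1}\cU_{-1})*(\Sigma\V_0*\V_{-1}).
\]
The triangles in each bracket split because $\Ext^2=0$. Hence the first bracket is contained in $\X$ and the second in $\Y$. So $(\X,\Y)$ is a torsion pair, and by \eqref{eq bridge} it is sent to the given path.
\end{proof}

\begin{remark}
Thus the parts of a torsion class below degree $n$ and from degree $n$ on interact only through $\Fac\X_n$. If two torsion classes satisfy $\Fac\X_n=\Fac\X'_n$, then the sequence $(\dots,\X_{n-2},\X_{n-1},\X'_n,\X'_{n+1},\dots)$ defines a torsion class as well.
\end{remark}

\section{Torsion pairs and decorated walks}

In this section we work in Setup \ref{setup}. Objects are considered up to isomorphism.

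\begin{definition}\label{def walk}
A \emph{walk} is a sequence of admissible subcategories $(\cL_n,\B_n)_{n\in\Z}$ such that $\B_{n-1}\subseteq\cL_n\supseteq\B_n$ for all $n$. A \emph{decoration} of the walk consists of
\begin{itemize}
\item a tilting torsion class $\cS_n$ of the abelian category $\cL_n\cap\lp\B_{n-1}$, and
\item a basic tilting object $R_n$ of $\cL_n\cap\B_n^\perp$,
\end{itemize}
for each $n\in\Z$, such that
\begin{equation}\label{eq compatible}
R_n\in\T_n\quad\text{and}\quad\Hom(\cS_{n+1},R_n)=0.
\end{equation}
Here $\T_n$ is the closure of $\B_{n-1}\cup\cS_n$ under extensions and quotients in $\cH$.
\end{definition}

The inclusions need not be strict, and an equality carries the zero decoration. This section is devoted to the following theorem.

\begin{theorem}\label{thm walks}
There is a bijection
\[
\{\text{Decorated walks}\}\longleftrightarrow\{\text{Torsion pairs in }\D\}.
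\]
For a decorated walk, each $\T_n$ is a torsion class of $\cH$, and the corresponding torsion pair is given by
\[
\X_n=\T_n\cap\cL_n\cap\lpe R_n\quad\text{and}\quad\Y_{n+1}=\F_{n+1}\cap\B_n^\perp\cap R_n^{\perp_1}.
\]
The inverse is given by
\[
\cL_n=\wide\X_n,\quad\add R_n=\X_n\cap\Y_{n+1},\quad\B_n=\cL_n\cap\lp R_n,\quad\cS_n=\Fac\X_n\cap\cL_n\cap\lp\B_{n-1}.
\]
\end{theorem}

We will see that the descents of a walk come from the bridges of a path, and the ascents from its vertices. The two are linked by the following notions.

\begin{definition}
Let $\T$ be a torsion class of $\cH$, and let $\cL$ and $\B$ be admissible.
\begin{enumerate}
\item We say that $\T$ is \emph{$\cL$-tilting} if $\T=\Fac(\T\cap\cL)$ and $\cL\subseteq\Sub(\T\cap\cL)$.
\item We say that $\T$ \emph{dominates} $\B$ if $\B\subseteq\T$, and every morphism $f\colon T\to B$ with $T\in\T$ and $B\in\B$ satisfies $\ker f\in\T$ and $\im f\in\B$.
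\end{enumerate}
\end{definition}

\begin{lemma}\label{lem lift}
Let $\T$ be $\cL$-tilting. Then each $M\in\T$ has an exact sequence $0\to Y\to M'\to M\to0$ with $M'\in\T\cap\cL$ and $Y\in\cL^\perp$. If $\T$ also dominates $\B$, then $\B\subseteq\cL$.
\end{lemma}
\begin{proof}
Take an epimorphism $T\to M$ with $T\in\T\cap\cL$. It factors through $M'=\rho^0_\cL M$, so \eqref{eq five} gives an exact sequence $0\to Y\to M'\to M\to 0$ with $Y\in\cL^\perp$. The cokernel $C$ of $T\to M'$ lies in $\cL$ and is a quotient of $Y$. Hence $\Ext^1(\cL,C)=0$, and an embedding of $C$ into an object of $\T\cap\cL$ splits. Thus $C\in\T$, and then $M'\in\T$.

If $\T$ dominates $\B$ and $M\in\B$, then $Y\in\T\cap\cL^\perp\subseteq\Fac\cL\cap\cL^\perp=0$. So $M\cong M'\in\cL$.
\end{proof}

\subsection{Descents}

\begin{proposition}\label{prop bridges}
Let $\T$ and $\T'$ be torsion classes of $\cH$. The bridges from $\T$ to $\T'$ are in bijection with the pairs $(\cL,R)$ such that
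\begin{enumerate}
\item $\cL$ is admissible and $\T$ is $\cL$-tilting,
\item $R$ is a basic rigid object of $\cL\cap\T\cap\F'$, and
\item $\T'$ dominates $\B=\cL\cap\lp R$.
\end{enumerate}
The bridge of $(\cL,R)$ is given by $\cU=\T\cap\cL\cap\lpe R$ and $\V=\F'\cap\B^\perp\cap R^{\perp_1}$. Conversely, $\cL=\wide\cU$ and $\add R=\cU\cap\V$.
\end{proposition}

Note that $\B$ is admissible by (A1) and (A2). We prove the proposition in two lemmas, keeping the notation $\widetilde M$ and $\widehat M$ of Lemma \ref{lem rigid}.

\begin{lemma}\label{lem pair to bridge}
If $(\cL,R)$ satisfies (1), (2), and (3), then the pair $(\cU,\V)$ above is a bridge from $\T$ to $\T'$, with $\wide\cU=\cL$ and $\cU\cap\V=\add R$.
\end{lemma}
\begin{proof}
Note that $R\in\cU\cap\V$, and that $\widetilde T\in\cU$ for each $T\in\T\cap\cL$.

\emph{Step 1.} Condition (B1) holds.

By Lemma \ref{lem rigid}(2), each $M\in\cL\cap\lpe R$ has an exact sequence
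\begin{equation}\label{eq BR}
0\longrightarrow B\longrightarrow M\longrightarrow R_1\qquad\text{with }B\in\B\text{ and }R_1\in\add R.
\end{equation}
So $M$ is an extension of an object of $\Sub R$ by an object of $\B$. This gives the following equality, which contains (B1):
\begin{equation}\label{eq ext}
\Ext^1(\cL\cap\lpe R,\ \B^\perp\cap R^{\perp_1})=0.
\end{equation}

\emph{Step 2.} Condition (B2) holds.

Let $M\in\T$, and take $0\to Y\to M'\to M\to0$ as in Lemma \ref{lem lift}. Let $U=\widetilde{M'}\in\cU$, and let $V$ be the kernel of the epimorphism $U\to M$. Then $V$ is an extension of $Y\in\cL^\perp$ by an object of $\add R$, so $V\in\B^\perp\cap R^{\perp_1}$. To see that $V\in\F'$, consider $f\colon T\to V\subseteq U$ with $T\in\T'$, and take the sequence \eqref{eq BR} for $U$. Since $R\in\F'$, the morphism $f$ lands in $B$. By (3), $\im f\in\B$. As $\im f\subseteq V\in\B^\perp$, we obtain $f=0$.

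\emph{Step 3.} Condition (B3) holds.

Let $N\in\F'$. Since $\B\subseteq\T'$, we have $\Hom(\B,N)=0$. So \eqref{eq five} gives an exact sequence $0\to N\to N'\to B\to0$ with $N'\in\B^\perp$ and $B\in\B$. We claim that $N'\in\F'$. Let $f\colon T\to N'$ with $T\in\T'$, and let $g\colon T\to B$ be the composite. By (3), $\ker g\in\T'$, and $f$ maps it into $N$, so $f$ vanishes on $\ker g$. Hence $f$ factors through $\im g\in\B$, and $f=0$.

It follows that $V=\widehat{N'}$ lies in $\V$. The quotient $C=V/N$ is an extension of an object of $\add R$ by $B$, so $C\in\cL\cap\lpe R$. As $C$ is a quotient of $V$, \eqref{eq ext} gives $\Ext^1(\cL\cap\lpe R,C)=0$. By (1), $C$ embeds into some $T\in\T\cap\cL$, and this embedding lifts to $\widetilde T$ because $\Ext^1(C,R)=0$. Adding an $\add R$-preenvelope $C\to R_1$, we obtain a monomorphism $C\to\widetilde T\oplus R_1$ whose cokernel lies in $\cL\cap\lpe R$. It splits, so $C\in\cU$.

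\emph{Step 4.} We recover $\cL$ and $R$.

By (A2), $\cL\cap\B^\perp=\wide R$. So $\cU\cap\V=\add R$ by Lemma \ref{lem rigid}(3). For $T\in\T\cap\cL$, the subcategory $\wide\cU$ contains $R$ and $\widetilde T$, and hence $T$. By (1), each object of $\cL$ is the kernel of a morphism in $\T\cap\cL$. Thus $\wide\cU=\cL$.
\end{proof}

\begin{lemma}\label{lem bridge to pair}
For every bridge $(\cU,\V)$ from $\T$ to $\T'$, there is a pair $(\cL,R)$ satisfying (1), (2), and (3) such that $\cU=\T\cap\cL\cap\lpe R$.
\end{lemma}
\begin{proof}
By (B1) and (H1), $\cU\cap\V=\add R$ for a basic rigid object $R\in\T\cap\F'$. We denote by $t$ and $t'$ the torsion subobjects for $\T$ and $\T'$, and we use \eqref{eq bridge} throughout.

\emph{Step 1.} Every morphism from $\cU$ to $\V$ factors through $\add R$.

Let $U\in\cU$ and $N=U/t'U\in\T\cap\F'$. From $\Hom(t'U,\V)=0$ and (B1) we get $\Ext^1(N,\V)=0$, so $N\in\cU$. Take $0\to N\to V_0\to U_0\to0$ as in (B3). Then $V_0\in\cU\cap\V$. A morphism from $U$ to an object of $\V$ factors through $N$, and it extends to $V_0$ by (B1).

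\emph{Step 2.} We construct $\cL$.

Let $\cK=\V\cap\Sub\cU$ and $K\in\cK$. The subobject $tK$ is the image of a morphism from $\cU$ to $K$. By Step 1, and since $R\in\T$, it is also the image of a morphism from $\add R$. Thus $tK\in\F'\cap\Fac R\subseteq\V$. Moreover $tK\in\T\cap\Sub\cU=\cU$. Therefore $tK\in\add R$.

The object $K/tK$ lies in $\F\cap\Fac\V\subseteq\cU^\perp$, and in the Serre subcategory $\Sub\T$. For any $Y\in\cU^\perp$ we have $\Hom(tK,Y)=0$, and $\Ext^1(K,Y)=0$ because $K\in\Sub\cU$. Hence $\Ext^1(K/tK,Y)=0$. So $\add\{K/tK\mid K\in\cK\}$ is rigid, and by (H1) it equals $\add A$ for a rigid object $A\in\cU^\perp\cap\Sub\T$. We define
\[
\cL=\Sub\T\cap\lp A.
\]
It is admissible by (H2), (A1), and (A2). It contains $\cU$, so (2) holds.

\emph{Step 3.} We have $\cL\cap\lpe R\subseteq\Sub\cU$.

Let $M\in\cL\cap\lpe R$. Each object of $\cK$ is an extension of an object of $\add A$ by an object of $\add R$, so $\Ext^1(M,\cK)=0$. Embed $M$ into some $T\in\T$, and take $0\to K\to U\to T\to0$ as in (B2). Then $K\in\cK$, so the embedding lifts to $U$.

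\emph{Step 4.} We have $\cU=\T\cap\cL\cap\lpe R$, and (1) holds.

The equality follows from Step 3 and $\cU=\T\cap\Sub\cU$. Next, $\T=\Fac\cU=\Fac(\T\cap\cL)$. For $M\in\cL$, take $0\to R'\to\widetilde M\to M\to0$. By Step 3, $\widetilde M$ embeds into some $U\in\cU$. Then $M$ embeds into $U/R'\in\T\cap\cL$.

\emph{Step 5.} Condition (3) holds.

Let $B\in\B=\cL\cap\lp R$. By Step 3, $B\subseteq U$ for some $U\in\cU$. Since $\Hom(B,R)=0$, we have $\Ext^1(U/B,R)=0$, so $U/B\in\cU$ by Step 4. Therefore any morphism from $B$ to an object of $\V$ extends to $U$. By Step 1 it factors through $\add R$, so it is zero. As $\F'=\Sub\V$, this proves that $\B\subseteq\T'$.

Now let $f\colon T\to B$ with $T\in\T'$, and let $I=\im f\subseteq U$. Then $\Hom(I,\V)=0$ because $I\in\T'$, and $\Ext^1(I,\V)=0$ because $I\in\Sub\cU$. The first equality gives $\Ext^1(U/I,\V)=0$, so $U/I\in\cU$. Hence $I$ is the kernel of a morphism in $\cL$, and $I\in\cL\cap\lp R=\B$. The second equality, together with $\Hom(T,\V)=0$, gives $\Hom(\ker f,\V)=0$. So $\ker f\in\T'$.
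\end{proof}

\begin{proof}[Proof of Proposition \ref{prop bridges}]
The map from pairs to bridges is well defined and injective by Lemma \ref{lem pair to bridge}. It is surjective by Lemma \ref{lem bridge to pair}, since a bridge from $\T$ to $\T'$ is determined by $\cU$.
\end{proof}

\subsection{Ascents}

The next proposition is a form of the decoupling argument that Stanley and van Roosmalen use for t-structures in \cite{SvR}. We include a proof, as our formulation and hypotheses differ from theirs.

\begin{proposition}\label{prop ascents}
Let $\B\subseteq\cL$ be admissible and $\Zc=\cL\cap\lp\B$. The map $\T\mapsto\T\cap\Zc$ is a bijection from the $\cL$-tilting torsion classes of $\cH$ which dominate $\B$ to the tilting torsion classes of $\Zc$. The inverse sends $\cS$ to the closure of $\B\cup\cS$ under extensions and quotients.
\end{proposition}
\begin{proof}
We write $\rho=\rho_\Zc$. By (A2), for $M\in\cL$ the sequence \eqref{eq five} takes the form
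\begin{equation}\label{eq ZB}
0\longrightarrow B\longrightarrow\rho^0M\longrightarrow M\overset{g}{\longrightarrow}B'\longrightarrow\rho^1M\longrightarrow0\qquad\text{with }B,B'\in\B.
\end{equation}
As $\rho^1M$ is a quotient of $B'$, we have $\Ext^1(\Zc,\rho^1M)=0$. So $\rho^1M$ is injective in $\Zc$, and it lies in every tilting torsion class of $\Zc$. For $\cS\subseteq\Zc$ we set
\[
\E(\cS)=\{M\in\cL\mid\rho^0M\in\cS\text{ and }\rho^1M=0\}.
\]
By \eqref{eq ZB}, each $M\in\E(\cS)$ is an extension of an object of $\B$ by a quotient of $\rho^0M\in\cS$.

\emph{Step 1.} The map is well defined and injective.

Let $\T$ be $\cL$-tilting and dominate $\B$, and let $\cS=\T\cap\Zc$. Then $\E(\cS)\subseteq\T\cap\cL$. Conversely, let $M\in\T\cap\cL$. In \eqref{eq ZB} we have $\im g\in\B$, so $\rho^1M\in\B\cap\Zc=0$. We also have $B,\ker g\in\T$, so $\rho^0M\in\cS$. Thus $\T\cap\cL=\E(\cS)$, and $\T=\Fac\E(\cS)$ is the closure of $\B\cup\cS$ under extensions and quotients.

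The subcategory $\cS$ is closed under extensions and quotients in $\Zc$. Let $Z\in\Zc$. Then $tZ\in\T\cap\cL$, since it is the image of a morphism from $\T\cap\cL$ to $Z$. The image of $\rho^0(tZ)\to Z$ is the largest subobject of $Z$ in $\cS$. Moreover, an embedding of $Z$ into $T\in\T\cap\cL$ factors through $\rho^0T\in\cS$. So $\cS$ is a tilting torsion class of $\Zc$.

For surjectivity, let $\cS$ be a tilting torsion class of $\Zc$, and set $\E=\E(\cS)$ and $\T=\Fac\E$.

\emph{Step 2.} The subcategory $\T$ is a torsion class, with $\T\cap\cL=\E$ and $\T\cap\Zc=\cS$.

Since $\rho$ is a triangle functor, $\E$ is extension-closed. It contains $\B$, and $\E\cap\Zc=\cS$. An exact sequence $0\to K\to M\to N\to0$ in $\cL$ with $M\in\E$ gives $\rho^1N=0$ and an exact sequence $\rho^0M\to\rho^0N\to\rho^1K\to0$. As $\rho^1K\in\cS$, we obtain $N\in\E$. Hence $\T\cap\cL=\E$. By Lemma \ref{lem Fac}, $\T$ is extension-closed.

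It remains to find the largest subobject in $\T$ of an object $M$. All morphisms from $\E$ to $M$ factor through $\rho^0_\cL M$, so we can assume that $M\in\cL$. Let $M_1\subseteq M$ be the image of the $\cS$-torsion subobject of $\rho^0M$, and let $M_2/M_1$ be the image of $\rho^0_\B(M/M_1)\to M/M_1$. Then $M_2\in\E$. For $E\in\E$, a morphism $E\to M$ sends the image of $\rho^0E$ into $M_1$, and the quotient of $E$ by this image lies in $\B$. So the morphism lands in $M_2$, and $M_2$ is the required subobject.

\emph{Step 3.} The torsion class $\T$ is $\cL$-tilting and dominates $\B$.

By Step 2 and Lemma \ref{lem Fac}, $\cL\cap\Sub\E$ is a Serre subcategory of $\cL$. It contains $\B$ and $\Zc$, so it equals $\cL$ by \eqref{eq ZB}. Thus $\T$ is $\cL$-tilting.

Let $f\colon T\to B$ with $T\in\E$ and $B\in\B$. Then $\im f\in\E$ and $\rho^0(\im f)\subseteq\rho^0B=0$. Hence $\rho(\im f)=0$, that is, $\im f\in\B$. It follows that $\rho(\ker f)\cong\rho T$, so $\ker f\in\E$. For a general $T\in\T$, precompose $f$ with an epimorphism from an object of $\E$. The image does not change, and the new kernel maps onto $\ker f$. So $\T$ dominates $\B$.
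\end{proof}

\begin{proof}[Proof of Theorem \ref{thm walks}]
By Theorem \ref{thm paths} and Proposition \ref{prop bridges}, torsion pairs correspond to the sequences $(\T_n,\cL_n,R_n)_{n\in\Z}$ in which $\cL_n$ is admissible, $R_n\in\cL_n$ is basic rigid, and, setting $\B_n=\cL_n\cap\lp R_n$,
\begin{enumerate}
\item[(a)] $\T_n$ is an $\cL_n$-tilting torsion class which dominates $\B_{n-1}$, and
\item[(b)] $R_n\in\T_n\cap\F_{n+1}$.
\end{enumerate}
By (A1) and (A2), choosing $R_n$ amounts to choosing an admissible $\B_n\subseteq\cL_n$ and a basic tilting object of $\cL_n\cap\B_n^\perp$. By Lemma \ref{lem lift}, (a) forces $\B_{n-1}\subseteq\cL_n$. By Proposition \ref{prop ascents}, choosing $\T_n$ as in (a) then amounts to choosing $\cS_n$, and $\T_n$ is as in Definition \ref{def walk}. Since $\Hom(\B_n,R_n)=0$, condition (b) is equivalent to \eqref{eq compatible}. The formulas are those of the two propositions.
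\end{proof}

\section{t-structures, co-t-structures, and recollements}

We continue in Setup \ref{setup}. A walk is \emph{increasing} if $\cL_n=\B_n$ for all $n$, \emph{decreasing} if $\B_{n-1}=\cL_n$ for all $n$, and \emph{constant} if it is both.

\begin{corollary}\label{cor shapes}
Let $(\X,\Y)$ be a torsion pair in $\D$.
\begin{enumerate}
\item It is a t-structure if and only if its walk is increasing.
\item It is a co-t-structure if and only if its walk is decreasing. Its co-heart $\X\cap\Sigma^{-1}\Y$ is then $\add\{\Sigma^nR_n\mid n\in\Z\}$.
\item The subcategory $\X$ is thick if and only if the walk is constant. In this case $\X=\D_{\cL_0}$, and its inclusion is part of a recollement.
\end{enumerate}
In each of these cases the conditions \eqref{eq compatible} are automatic, so the decorations can be chosen freely.
\end{corollary}
\begin{proof}
(1) If $\X_n\subseteq\X_{n+1}$, then $R_n\in\X_{n+1}\cap\Y_{n+1}=0$, so $\cL_n=\B_n$. Conversely, if all the $R_n$ vanish, then $\X_n\subseteq\B_n\subseteq\T_{n+1}\cap\cL_{n+1}=\X_{n+1}$.

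(2) If $\X_{n+1}\subseteq\X_n$, then $\X_{n+1}\subseteq\cL_n\cap\lpe R_n$. Since $\Hom(\X_{n+1},R_n)=0$, we obtain $\X_{n+1}\subseteq\B_n$, so $\cL_{n+1}=\B_n$. Conversely, for a decreasing walk we have $\cL_n\subseteq\T_n$, and then $\X_{n+1}\subseteq\B_n\subseteq\cL_n\cap\lpe R_n=\X_n$. The co-heart is given by Theorem \ref{thm walks}.

Statement (3) follows from (1), (2), and the admissibility of $\cL_0$. Finally, for an increasing walk $R_n=0$. For a decreasing walk $\cS_{n+1}=0$ and $R_n\in\B_{n-1}\subseteq\T_n$.
\end{proof}

For functorially finite torsion classes, the ascents are decorated by tilting objects too.

\begin{corollary}
Let $\cH=\modd\Lambda$. A torsion class $\X\subseteq\D$ is functorially finite if and only if each $\cS_n$ is generated by a tilting object of $\cL_n\cap\lp\B_{n-1}$.
\end{corollary}
\begin{proof}
Each admissible subcategory is the module category of a hereditary algebra. By \cite{AS}, a torsion class of such a category is preenveloping exactly when it has the form $\Fac T$, and if the class is tilting, then $T$ can be taken to be a tilting object. By Lemma \ref{lem precovering}, it is enough to show that $\X_n$, $\T_n$, and $\cS_n$ are preenveloping simultaneously.

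If $\Lambda\to U$ is an $\X_n$-preenvelope, then $\T_n=\Fac U$. Conversely, $\Sub\X_n$ is a torsion-free class by Lemma \ref{lem Fac}, and $\X_n=\T_n\cap\Sub\X_n$. So a $\T_n$-preenvelope $M\to T$, followed by the projection to the largest quotient of $T$ in $\Sub\X_n$, is an $\X_n$-preenvelope.

We now use the notation of the proof of Proposition \ref{prop ascents}. If $\T$ is preenveloping, then so is the torsion class $\E=\T\cap\cL$ of $\cL$, as it is generated by one object. An $\E$-preenvelope $Z\to E$ of $Z\in\Zc$ lifts to an $\cS$-preenvelope $Z\to\rho^0E$. Conversely, let $\cS$ be generated by the tilting object $T$. Let $P$ be a projective generator of $\B$, and let $\widetilde P\in\E$ be its universal extension by $T$. Each object of $\E$ is an extension of a quotient of some $\widetilde P^k$ by an object of $\Fac T$, and $\Ext^1(\widetilde P,\Fac T)=0$. Hence $\T=\Fac(T\oplus\widetilde P)$.
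\end{proof}

\section{Higher cluster categories}

Let $\cH$ be $\modd\Lambda$, or $(\coh\bX)^{\mathrm{op}}$ for a weighted projective line $\bX$. Let $m\geq1$, and let $F=\tau^{-1}\Sigma^m$, where $\tau$ is the Auslander--Reiten translation of $\D$. The \emph{$m$-cluster category} $\D/F$ is a $\Hom$-finite Krull--Schmidt triangulated category, and the projection $\pi\colon\D\to\D/F$ is a triangle functor, see \cite{K,BMRRT}. We have $\Hom(\pi X,\pi Y)=\bigoplus_{i\in\Z}\Hom(F^iX,Y)$, and $\pi$ identifies the subcategories of $\D/F$ with the \emph{$F$-invariant} subcategories of $\D$, that is, those with $F\X=\X$.

\begin{lemma}\label{lem orbit}
The functor $\pi$ induces a bijection between the $F$-invariant torsion pairs in $\D$ and the torsion pairs in $\D/F$.
\end{lemma}
\begin{proof}
If $(\X,\Y)$ is an $F$-invariant torsion pair, then $\Hom(\pi\X,\pi\Y)=0$ and $\D/F=\pi\X*\pi\Y$. Conversely, let $\X$ be $F$-invariant and $\pi\X$ be a torsion class. Then $\X$ is extension-closed. A $\pi\X$-precover $\pi X\to\pi M$ has finitely many non-zero components $F^iX\to M$, and together they form an $\X$-precover of $M$. We conclude by Proposition \ref{prop IY}.
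\end{proof}

For sheaves, $\tau$ is an autoequivalence of $\cH$, and the formulas of Theorem \ref{thm walks} commute with autoequivalences. This gives the following.

\begin{corollary}\label{cor cluster sheaves}
The torsion pairs in the $m$-cluster category of a weighted projective line are in bijection with the decorated walks such that
\[
(\cL_{n+m},\B_{n+m},\cS_{n+m},R_{n+m})=\tau^{-1}(\cL_n,\B_n,\cS_n,R_n)\quad\text{for all }n\in\Z.
\]
\end{corollary}

For $\cH=\modd\Lambda$ the translation of $\D$ does not preserve $\cH$, and a further argument is needed. Let $\cP$ and $\I$ be the subcategories of projective and of injective modules. Below, $\tau$ and $\tau^{-1}$ denote the translations of modules. They vanish on $\cP$ and on $\I$ respectively, $\tau$ is left exact, and $\tau^{-1}$ is right exact.

\begin{theorem}\label{thm cluster}
Let $\Lambda$ be a finite-dimensional hereditary algebra and $m\geq1$. The torsion pairs in the $m$-cluster category of $\Lambda$ are in bijection with the paths $\T_0\to\T_1\to\dots\to\T_m$ in $\modd\Lambda$ such that
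\begin{equation}\label{eq closing}
\T_m=\Fac\big((\T_m\cap\cP)\cup\tau^{-1}\T_0\big)\quad\text{and}\quad\F_0=\Sub\big((\F_0\cap\I)\cup\tau\F_m\big).
\end{equation}
Each of the $m$ bridges is given by a pair $(\cL,R)$ as in Proposition \ref{prop bridges}.
\end{theorem}
\begin{proof}
We use Lemma \ref{lem orbit}, and we send an $F$-invariant torsion pair to the part of its path indexed by $0,\dots,m$. For an indecomposable module $M$, we have $FM=\Sigma^m\tau^{-1}M$ if $M\notin\I$, while $F\I=\Sigma^{m+1}\cP$. Hence the indecomposables of each of
\[
\Phi=\cH\cup\Sigma\cH\cup\dots\cup\Sigma^{m-1}\cH\cup\Sigma^m\cP\quad\text{and}\quad\Psi=\I\cup\Sigma\cH\cup\dots\cup\Sigma^m\cH
\]
form a fundamental domain for $F$. So any path indexed by $0,\dots,m$ determines unique $F$-invariant subcategories $\X$ and $\Y$ with
\begin{equation}\label{eq domain}
\X_n=\cU_n\text{ and }\Y_{n+1}=\V_n\text{ for }0\leq n<m,\qquad\X_m\cap\cP=\T_m\cap\cP,\qquad\Y_0\cap\I=\F_0\cap\I.
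\end{equation}
They satisfy $\X_m=\add((\T_m\cap\cP)\cup\tau^{-1}\cU_0)$ and $\Y_0=\add((\F_0\cap\I)\cup\tau\V_{m-1})$. Since $\T_0=\Fac\cU_0$ and $\F_m=\Sub\V_{m-1}$, the exactness properties of $\tau^{\pm1}$ show that \eqref{eq closing} is equivalent to
\begin{equation}\label{eq closing2}
\Fac\X_m=\T_m\quad\text{and}\quad\Sub\Y_0=\F_0.
\end{equation}

\emph{Step 1.} The map is well defined and injective.

An $F$-invariant torsion pair and its path satisfy \eqref{eq closing2} by Theorem \ref{thm paths}. They also satisfy \eqref{eq domain}, because a projective module in $\Fac\X_m$ lies in $\X_m$, and dually. So \eqref{eq closing} holds, and the finite path determines the torsion pair.

\emph{Step 2.} The map is surjective.

Take a path satisfying \eqref{eq closing}, and define $\X$ and $\Y$ by \eqref{eq domain}. By \eqref{eq bridge} and \eqref{eq closing2}, $\Fac\X_n=\T_n$ and $\Sub\Y_n=\F_n$ for $0\leq n\leq m$. Thus, for these $n$ and for $M\in\cH$,
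\[
\Hom(\Sigma^nM,\Y)=0\quad\text{if and only if}\quad M\in\T_n\cap\lpe\Y_{n+1}.
\]
For $n<m$ this means that $M\in\cU_n$. For $n=m$ and $M\in\cP$ it means that $M\in\T_m$. So $\X$ and $\{X\in\D\mid\Hom(X,\Y)=0\}$ agree on $\Phi$, and by $F$-invariance they are equal. In particular $\X$ is extension-closed.

By Lemma \ref{lem precovering}, the subcategory $\add(\X\cap\Phi)$ is precovering in $\D$, and then so are its $F$-translates. Only finitely many of these have non-zero morphisms to a given object. Therefore $\X$ is precovering, and it is a torsion class by Proposition \ref{prop IY}. Its path has the given $\T_0,\dots,\T_m$ and $\cU_0,\dots,\cU_{m-1}$, and hence the given bridges.
\end{proof}

If $\Lambda$ is representation-finite, Theorem \ref{thm cluster} counts the torsion pairs for all $m$ at once. Let $A_{\T,\T'}$ be the number of bridges from $\T$ to $\T'$. Let $C_{\T,\T'}$ be $1$ if $(\T_0,\T_m)=(\T,\T')$ satisfies \eqref{eq closing}, and $0$ otherwise. Neither matrix depends on $m$, and the $m$-cluster category has $\operatorname{tr}(A^mC^{\mathsf T})$ torsion pairs.

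\begin{example}
Let $\Lambda$ be of type $A_2$, with almost split sequence $0\to P\to I\to S\to0$. We order the torsion classes as $0$, $\add P$, $\add S$, $\add(I\oplus S)$, $\modd\Lambda$. Then
\[
A=\begin{pmatrix}1&1&1&1&1\\1&1&1&1&1\\1&1&1&0&1\\2&1&2&1&1\\2&1&2&1&1\end{pmatrix}
\quad\text{and}\quad
C=\begin{pmatrix}1&1&0&1&1\\0&0&1&1&1\\1&1&0&1&1\\1&1&0&0&0\\0&0&1&1&1\end{pmatrix}.
\]
For $m=1$ we find $17$ torsion pairs, which agrees with the number of Ptolemy diagrams of the pentagon in \cite{HJR1}. For $m=2$ we find $90$.
\end{example}

\section{Lattice structures}

We order torsion pairs by inclusion of torsion classes. Let $\K$ be algebraically closed, $Q$ be a finite connected acyclic quiver, and $\cH=\modd\K Q$. By \cite[Theorem 0.3 and Section 1.3]{IRTT}, applied to $Q^{\mathrm{op}}$, the functorially finite torsion-free classes of $\cH$ form a lattice if and only if $Q$ is Dynkin or has two vertices, and in that case meets are intersections.

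\begin{theorem}\label{thm lattice}
The following statements are equivalent.
\begin{enumerate}
\item The torsion pairs in $\D$ form a lattice.
\item The co-t-structures in $\D$ form a lattice.
\item The quiver $Q$ is Dynkin or has two vertices.
\end{enumerate}
In this case the meet of $(\X,\Y)$ and $(\X',\Y')$ has torsion class $\X\cap\X'$, and their join has torsion-free class $\Y\cap\Y'$.
\end{theorem}
\begin{proof}
\emph{Step 1.} Each of (1) and (2) implies (3).

For $\cG\subseteq\cH$, let $\X(\cG)$ consist of the complexes $X$ with $H^0X\in\cG$ and $H^iX=0$ for $i<0$. If $\cG$ is a torsion-free class, then $\X(\cG)$ is extension-closed by the long exact cohomology sequence. The converse follows from the triangles $\Sigma^{-1}(G/N)\to N\to G\to G/N$ for $N\subseteq G\in\cG$. By Proposition \ref{prop IY} and Lemma \ref{lem precovering}, the torsion classes between $\X(0)$ and $\X(\cH)$ are therefore the $\X(\cG)$ with $\cG$ a functorially finite torsion-free class. All of them give co-t-structures. An interval of a lattice is a lattice, so (3) follows from \cite{IRTT}.

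\emph{Step 2.} Statement (3) implies (1) and (2).

Let $\X$ be a torsion class. By Theorem \ref{thm paths} and \eqref{eq bridge}, $\X_n=\T_n\cap\cG_n$, where $\cG_n=\Sub\X_n$ is a torsion-free class by Lemma \ref{lem Fac}. If $J\to I$ is an $\X_n$-precover of an injective cogenerator, then $\cG_n=\Sub J$, so $\cG_n$ is functorially finite by \cite{AS}. For a second torsion class $\X'$ we obtain
\[
\X_n\cap\X'_n=\T\cap\cG,\quad\text{where }\T=\T_n\cap\T'_n\text{ and }\cG=\cG_n\cap\cG'_n.
\]
By \cite{IRTT}, $\cG$ is functorially finite. If $G\to M$ is a $\cG$-precover, then its restriction to the $\T$-torsion submodule of $G$ is a $(\T\cap\cG)$-precover. By Lemma \ref{lem precovering} and Proposition \ref{prop IY}, $\X\cap\X'$ is a torsion class. The same argument for $Q^{\mathrm{op}}$ shows that $\Y\cap\Y'$ is a torsion-free class. Both operations preserve co-t-structures, so (1) and (2) hold.
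\end{proof}

\end{document}
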